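\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\setenumerate[1]{label=(\alph{*}), ref=(\alph{*})}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\tn}{|\mspace{-1mu}|\mspace{-1mu}|}
\DeclareMathOperator{\linspan}{span}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Diameter two properties and the bidual]{On diameter two properties and the geometry of the bidual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Abrahamsen, Lima, Nygaard, and Troyanski proved that the bidual of a Banach space with the strong diameter two property is neither smooth nor strictly convex, and asked whether this persists for the weaker diameter two properties. We answer both parts of their question. The bidual is never smooth, and for this it suffices that every slice of the unit ball has radius one. The bidual can, however, be strictly convex: a space with separable dual has an equivalent norm with the diameter two property and strictly convex bidual if and only if it fails the convex point of continuity property. Moreover, $\ell_\infty$ has a strictly convex bidual norm with the diameter two property. Finally, we show that uniform rotundity in every direction is compatible with the diameter two property on every separable space failing the convex point of continuity property, and with the Daugavet property on $C[0,1]$.
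\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real Banach space. It has the \emph{local diameter two property} (LD2P), the \emph{diameter two property} (D2P), or the \emph{strong diameter two property} (SD2P) if, respectively, every slice, every nonempty relatively weakly open subset, or every convex combination of slices of $B_X$ has diameter two. Following Ivakhno \cite{Ivakhno}, $X$ has the \emph{$r$-big slice property} if no slice of $B_X$ lies in a ball of radius less than one. One has
\[
\text{Daugavet}\Rightarrow\text{SD2P}\Rightarrow\text{D2P}\Rightarrow\text{LD2P}\Rightarrow r\text{-big slice property}.
\]
Haller, Langemets, Lima, Nadel, and Rueda Zoca showed that the last arrow cannot be reversed \cite[Theorem~3.7]{HLLNR}. Their example is the predual $B_\infty$ of the James tree space $JT_\infty$.

If a slice has diameter two, then the unit ball contains segments of length almost two which run arbitrarily close to the sphere. Nevertheless, the ball can be quite rotund. There is a midpoint locally uniformly rotund norm with the D2P on $C[0,1]$ \cite{AHNTT}, and a weakly midpoint locally uniformly rotund one on $L_1[0,1]$ \cite{NPTV}. Every strictly convex space with a complemented copy of $c_0$ has an equivalent strictly convex norm with the LD2P \cite{AHLT}. Recently, Dantas, Kaasik, and Perreau constructed a strictly convex and smooth space with the Daugavet property \cite{DKP}. For the bidual, the known results point the other way.

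\begin{proposition}[see \cite{ALNT}]\label{prop:ALNT}
Let $X$ be a Banach space.
\begin{enumerate}
\item If $X$ has the SD2P, then $X^{**}$ is neither strictly convex nor smooth.
\item If $\sup_{y\in S}\|x-y\|=2$ for every slice $S$ of $B_X$ and every $x\in S\cap S_X$, then $X^{**}$ is not smooth.
\end{enumerate}
\end{proposition}

The following question was raised in \cite{ALNT} in 2016 and, to the best of our knowledge, has remained open.

\begin{ques}\label{ques:main}
Let $X$ be a Banach space with the LD2P, or even with the D2P.
\begin{enumerate}
\item\label{it:smooth} Can $X^{**}$ be smooth?
\item\label{it:sc} Can $X^{**}$ be strictly convex?
\end{enumerate}
\end{ques}

A partial negative result on \ref{it:sc} is that no strictly convex $1$-symmetric norm on $\ell_\infty$ has the LD2P \cite{AHLT}. In a similar spirit, it is shown in \cite{NPTV} that a space with the D2P cannot be uniformly rotund in every direction, provided that it admits a norm-one projection onto a proper subspace of finite codimension.

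In Section~\ref{sec:smooth} we prove that the answer to \ref{it:smooth} is negative, already for spaces with the $r$-big slice property (see Theorem~\ref{thm:smooth}).

In Section~\ref{sec:rotund} we prove that the answer to \ref{it:sc} is positive, and we determine the spaces with separable dual on which such a norm exists (see Theorem~\ref{thm:main}). On $c_0$ it can be chosen so that the bidual has the D2P as well (see Theorem~\ref{thm:c0}). Our construction also gives uniform rotundity in every direction, so the assumption on projections in \cite{NPTV} cannot be dropped.

In Section~\ref{sec:remarks} we discuss the limits of these results and give a norm on $C[0,1]$ which is uniformly rotund in every direction and has the Daugavet property (see Theorem~\ref{thm:daugavet}).

Our starting point is the method of \cite{HLLNR}. In the proof of \cite[Theorem~3.7]{HLLNR} a point of a slice is moved along a weakly null sequence of successors in a tree. The data fixed in advance do not notice the move, but a new functional does, and this bounds the radius of the slice from below. In \cite[Proposition~2.8]{HLLNR} such moves are possible because only finitely many norming functionals are nearly active at a given point. The radius turns out to be the right quantity for part \ref{it:smooth}. For part \ref{it:sc} we build the norm around the moves: each of them is detected by a new constraint, which is inactive at all points chosen earlier. The main new ingredient is Lemma~\ref{lem:Phi}, which keeps these constraints from producing segments on the sphere of the bidual.

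We consider only real scalars, and write $B_X$, $S_X$, and $X^*$ for the closed unit ball, the unit sphere, and the dual of $X$. For $f\in S_{X^*}$ and $\alpha>0$ we put
\[
S(B_X,f,\alpha):=\{x\in B_X\colon f(x)>1-\alpha\}.
\]
A space is \emph{smooth} if every point of its unit sphere has only one supporting functional of norm one. It is \emph{uniformly rotund in every direction} (URED, see \cite{DJS}) if for every $v\neq0$ there is $\gamma>0$ such that $\|z\pm v\|\le1$ implies $\|z\|\le1-\gamma$. It has the \emph{convex point of continuity property} (CPCP) if every nonempty closed bounded convex subset has nonempty relatively weakly open subsets of arbitrarily small diameter. The segment joining $x$ and $y$ is denoted by $[x,y]$.

\section{Smoothness of the bidual}\label{sec:smooth}

The following result removes the additional assumptions from the smoothness statements of Proposition~\ref{prop:ALNT}.

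\begin{theorem}\label{thm:smooth}
If a Banach space $X$ has the $r$-big slice property, then $X^{**}$ is not smooth.
\end{theorem}

We will find a norm-attaining element of a bidual sphere which is at distance one from the space. The relation between large slices and elements of the bidual far from the space goes back to \cite{SSW}. Norm attainment will come from the usual device of tilting a slice slightly.

\begin{lemma}\label{lem:tilt}
Let $X$ have the $r$-big slice property, and let $f\in S_{X^*}$, $y\in X$, and $\alpha,\varepsilon>0$. Then there are $f',g\in S_{X^*}$ and $\alpha'\in(0,\varepsilon)$ such that $\|f'-f\|<\varepsilon$ and every $x\in S(B_X,f',\alpha')$ satisfies
\[
f(x)>1-\alpha\qquad\text{and}\qquad g(x-y)>1-\varepsilon.
\]
\end{lemma}

\begin{proof}
Fix $\gamma\in(0,1/2)$ with $3\gamma<\min\{\alpha,\varepsilon\}$. By assumption there are $x_0\in S(B_X,f,\gamma^2)$ and $g\in S_{X^*}$ with $g(x_0-y)>1-\gamma$. Put
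\[
h:=f+\gamma g,\qquad f':=\frac{h}{\|h\|},\qquad \alpha':=\frac{\gamma^2}{\|h\|}.
\]
Since $\bigl|\|h\|-1\bigr|\le\gamma$, we have $\|f'-f\|\le2\gamma<\varepsilon$ and $\alpha'\le2\gamma^2<\varepsilon$. If $x\in S(B_X,f',\alpha')$, then
\[
f(x)+\gamma g(x)>\|h\|-\gamma^2\ge h(x_0)-\gamma^2>1-2\gamma^2+\gamma g(x_0).
\]
Using $f(x)\le1$ we get $g(x)>g(x_0)-2\gamma$, and so $g(x-y)>1-3\gamma$. Using $g(x)-g(x_0)\le2$ we get $f(x)>1-2\gamma^2-2\gamma>1-3\gamma$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Start with any slice $S_1=S(B_X,f_1,\alpha_1)$. Given $S_k=S(B_X,f_k,\alpha_k)$, pick $x_k\in S_k$ and a rational linear combination $y_k$ of $x_1,\dots,x_k$. Lemma~\ref{lem:tilt} provides a slice $S_{k+1}=S(B_X,f_{k+1},\alpha_{k+1})\subset S_k$ and $g_k\in S_{X^*}$ such that $\|f_{k+1}-f_k\|<2^{-k}$, $\alpha_{k+1}<2^{-k}$, and
\begin{equation}\label{eq:far}
g_k(x-y_k)>1-2^{-k}\qquad\text{for all }x\in S_{k+1}.
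\end{equation}
By a standard enumeration we arrange that every finite rational linear combination of the vectors $x_j$ equals $y_k$ for infinitely many $k$.

Let $Y$ be the closed linear span of $(x_k)$, let $z\in B_{Y^{**}}$ be a weak$^*$ cluster point of this sequence, and let $f\in S_{X^*}$ be the norm limit of $(f_k)$. The slices are nested, so $z(f_k|_Y)\ge1-\alpha_k$ for every $k$. Hence $z(f|_Y)=1$. Thus $\|z\|=1$, and $f|_Y$ is a norm-one supporting functional at $z$.

On the other hand, \eqref{eq:far} gives $\|z-y_k\|\ge1-2^{-k}$ for every $k$, and therefore $\dist(z,Y)=1$. By the Hahn--Banach theorem there is $F\in S_{Y^{***}}$ with $F(z)=1$ and $F|_Y=0$. Since $F\ne f|_Y$, the space $Y^{**}$ is not smooth. It is isometric to a subspace of $X^{**}$, so $X^{**}$ is not smooth either.
\end{proof}

A space with strictly convex dual is smooth, so we obtain the following answer to Question~\ref{ques:main}~\ref{it:smooth}.

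\begin{corollary}\label{cor:third}
If $X$ has the LD2P, then $X^{**}$ is not smooth and $X^{***}$ is not strictly convex.
\end{corollary}

\section{Rotund norms with the diameter two property}\label{sec:rotund}

Our aim in this section is to prove the next two theorems.

\begin{theorem}\label{thm:main}
Let $X$ be a separable Banach space. The following assertions are equivalent:
\begin{itemize}
\item[(i)] $X$ fails the CPCP;
\item[(ii)] $X$ has an equivalent URED norm with the D2P.
\end{itemize}
If $X^*$ is separable, then they are also equivalent to each of the following:
\begin{itemize}
\item[(iii)] $X$ has an equivalent URED norm with the D2P whose bidual norm is strictly convex;
\item[(iv)] $X$ has an equivalent norm with the $r$-big slice property whose bidual norm is strictly convex.
\end{itemize}
\end{theorem}

Renormings with large weakly open sets, for spaces failing the CPCP, are discussed in \cite{LR}. The point of Theorem~\ref{thm:main} is the rotundity.

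\begin{theorem}\label{thm:c0}
There is an equivalent norm on $c_0$ with the D2P whose bidual norm on $\ell_\infty$ is strictly convex and also has the D2P.
\end{theorem}

The classical way to obtain rotundity is to add the term $\|Kx\|^2$ for an injective operator $K$ into a Hilbert space (see \cite{Zizler,DGZ}). This alone is too strong for us. If $x\pm d$ are far apart in a slice, then the segment $[d-x,d+x]$ has to stay close to the sphere. We therefore use a convex function which is allowed to be flat on one prescribed segment, and nowhere else. Put $H:=\ell_2\oplus_2\R$.

\begin{lemma}\label{lem:Phi}
There is a function $\Phi\colon H\times H\to[0,\infty)$, Lipschitz on bounded sets, such that for all $\xi,\eta,\zeta\in H$:
\begin{enumerate}
\item $\Phi(\cdot,\eta)$ is convex and even, $\Phi(\xi,\eta)\le\|\xi\|^2$, and $\Phi(\eta,\eta)=0$;
\item\label{it:flat} if $\zeta\neq0$ and $\Phi(\xi+\zeta,\eta)+\Phi(\xi-\zeta,\eta)=2\Phi(\xi,\eta)$, then $\xi\pm\zeta\in[-\eta,\eta]$.
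\end{enumerate}
\end{lemma}

\begin{proof}
Let $(h_i)$ be dense in $B_H$ and let $(q_j)$ enumerate the positive definite quadratic forms
\[
\xi\mapsto\frac12\Bigl(\langle\xi,h_i\rangle^2+\frac1k\|\xi\|^2\Bigr),\qquad i,k\in\N.
\]
Define
\[
\Phi(\xi,\eta):=\sum_{j=1}^\infty2^{-j}\bigl(q_j(\xi)-q_j(\eta)\bigr)^+ .
\]
Since $q_j\le\|\cdot\|^2$, only \ref{it:flat} needs an argument. Each summand is convex in $\xi$, so the equality in \ref{it:flat} holds for each summand separately. We have
\[
q_j(\xi+\zeta)+q_j(\xi-\zeta)=2q_j(\xi)+2q_j(\zeta)>2q_j(\xi),
\]
so this is impossible when $q_j(\xi)>q_j(\eta)$. Hence every summand vanishes at $\xi$, and then also at $\xi\pm\zeta$. Thus $q_j(\xi\pm\zeta)\le q_j(\eta)$ for all $j$. Letting $k\to\infty$ and using the density of $(h_i)$, we get $|\langle\xi\pm\zeta,h\rangle|\le|\langle\eta,h\rangle|$ for all $h\in H$. This means that $\xi\pm\zeta\in[-\eta,\eta]$.
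\end{proof}

We now describe the norms to be used. Call a seminorm on $X$ \emph{elementary} if it is the maximum of finitely many functions $|f|$ with $f\in X^*$. The sum of two elementary seminorms is elementary. Suppose that we are given an injective compact operator $K\colon X\to\ell_2$ with $\|K\|\le1/4$ and, for every $t\in\N$, an elementary seminorm $p_t$, a functional $g_t$ with $\|g_t\|\le1/4$, a point $m_t\in B_X$, and a number $\varepsilon_t\in(0,1]$. Put $L_tx:=(Kx,g_t(x))\in H$ and
\begin{equation}\label{eq:phi}
\begin{aligned}
\varphi_0(x)&:=\|x\|+\|Kx\|^2,\\
\varphi_t(x)&:=p_t(x)+\Phi(L_tx,L_tm_t)+\varepsilon_t\|Kx\|^2\qquad(t\ge1).
\end{aligned}
\end{equation}
Finally, let $\varphi:=\sup_{t\ge0}\varphi_t$. The same formulas define these functions on $X^{**}$, where we write $K$ also for $K^{**}$. For $t\ge1$ the function $\varphi_t$ is weak$^*$ continuous on bounded subsets of $X^{**}$, and
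\begin{equation}\label{eq:inactive}
\varphi_t(x)\le p_t(x)+\tfrac14\qquad\text{whenever }\|x\|\le1 .
\end{equation}

\begin{proposition}\label{prop:norm}
Assume that there is $M$ with $p_t\le M\|\cdot\|$ for all $t$, and that $p_t(x)\to0$ and $g_t(x)\to0$ for every $x\in X$. Then $U:=\{x\in X\colon\varphi(x)\le1\}$ is the unit ball of an equivalent norm $\tn\cdot\tn$ such that $p_t\le\tn\cdot\tn$ for all $t$. Moreover:
\begin{enumerate}
\item\label{it:ured} if $\inf_t|g_t(m_t)|>0$, then $\tn\cdot\tn$ is URED;
\item\label{it:bidual} if $X^*$ is separable, $K^{**}$ is injective, and $m_t\in U$ for all $t$, then the bidual norm is strictly convex, and its unit ball is $\{z\in X^{**}\colon\varphi(z)\le1\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
On $X^{**}$ the function $\varphi$ is convex, even, and bounded on bounded sets, hence Lipschitz on bounded sets. Also $\varphi(0)=0$, $\varphi\ge\|\cdot\|$, and $\varphi\ge p_t$. This gives the first assertion. It also shows that $\tn x\tn<1$ if and only if $\varphi(x)<1$, and that $\varphi(z_n)\to1$ whenever $z_n\in U$ and $\tn z_n\tn\to1$. The same holds in $X^{**}$ for the norm with unit ball $\{\varphi\le1\}$.

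\textbf{Claim.} Let $z_n,v\in X^{**}$ satisfy $\varphi(z_n\pm v)\le1$, $\varphi(z_n)\to1$, and $Kv\ne0$. After passing to a subsequence, there are $t_n\to\infty$ such that the limits
\[
\xi=\lim_n L_{t_n}z_n,\qquad\zeta=\lim_n L_{t_n}v,\qquad\eta=\lim_n L_{t_n}m_{t_n}
\]
exist and $\xi\pm\zeta\in[-\eta,\eta]$.

Indeed, choose $t_n\ge0$ with $\varphi_{t_n}(z_n)\to1$. Then
\[
0\le\varphi_{t_n}(z_n+v)+\varphi_{t_n}(z_n-v)-2\varphi_{t_n}(z_n)\le2-2\varphi_{t_n}(z_n)\to0 .
\]
All summands in \eqref{eq:phi} are convex, so the corresponding second difference of each of them tends to zero. For the last summand it equals $2\varepsilon_{t_n}\|Kv\|^2$, where $\varepsilon_0:=1$. Hence $\varepsilon_{t_n}\to0$, which forces $t_n\to\infty$. The three sequences in the Claim lie in the compact set $\overline{K(B_X)}\times[-1,1]$, so we may assume that they converge. The second difference of the summand containing $\Phi$ then gives the equality in Lemma~\ref{lem:Phi}~\ref{it:flat}. Since $\zeta\neq0$, the Claim follows.

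\ref{it:ured}. If the norm is not URED, then there are $v\in X\setminus\{0\}$ and $z_n\in X$ with $z_n\pm v\in U$ and $\tn z_n\tn\to1$. Apply the Claim. Since $g_t(v)\to0$, we have $\zeta=(Kv,0)\neq0$. But $\zeta$ is a multiple of $\eta$, whose last coordinate $\lim_n g_{t_n}(m_{t_n})$ is not zero. This is a contradiction.

\ref{it:bidual}. The bidual unit ball is the weak$^*$ closure of $U$. It is contained in $\{\varphi\le1\}$, because every $\varphi_t$ is weak$^*$ lower semicontinuous on bounded sets. Conversely, let $z\in X^{**}$ and $\varphi(z)\le1$. Since $X^*$ is separable, Goldstine's theorem gives a sequence $(x_n)$ in $X$ with $\|x_n\|\le\|z\|\le1$ which converges weak$^*$ to $z$. Put
\[
u_n(t):=\bigl(\varphi_t(x_n)-1\bigr)^+\qquad(t\ge0).
\]
Each $u_n$ is finitely supported, by \eqref{eq:inactive} and since $p_t(x_n)\to0$ as $t\to\infty$. The sequence $(u_n)$ is uniformly bounded and tends to zero coordinatewise, so it is weakly null in $c_0$. By Mazur's theorem and the convexity of the functions $\varphi_t$, there are $y_n\in\co\{x_j\colon j\ge n\}$ with $\varphi(y_n)\le1+1/n$. The vectors $(1+1/n)^{-1}y_n$ belong to $U$ and converge weak$^*$ to $z$. This identifies the bidual unit ball.

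Suppose now that $z,v\in X^{**}$, $v\neq0$, $\tn z\pm v\tn\le1$, and $\tn z\tn=1$. Apply the Claim with $z_n=z$, and let $m$ be a weak$^*$ cluster point of $(m_{t_n})$. Then $\tn m\tn\le1$, and the first coordinates of $\xi,\zeta,\eta$ are $Kz,Kv,Km$. By the injectivity of $K^{**}$,
\[
z\pm v=\lambda_\pm m\qquad\text{for some }\lambda_\pm\in[-1,1].
\]
Here $\lambda_+\neq\lambda_-$, as $v\ne0$. Therefore $\tn z\tn\le|\lambda_++\lambda_-|/2<1$, a contradiction.
\end{proof}

On $c_0$ the data can be written down at once.

\begin{proof}[Proof of Theorem~\ref{thm:c0}]
Put $Kx:=(2^{-n-2}x(n))_n$, $p_t(x):=2|x(t)|$, $g_t:=0$, and $\varepsilon_t:=1/t$. Let $(x_t)$ be a sequence in which every finitely supported rational vector occurs infinitely often, with $x_t(n)=0$ for $n\ge t$. Define recursively
\[
m_t:=\begin{cases}x_t,&\text{if }\varphi_s(x_t)<1\text{ for all }0\le s<t,\\ 0,&\text{otherwise.}\end{cases}
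\]
For $s\ge t$ we have $p_s(m_t)=0$, so $m_t\in U$ by \eqref{eq:inactive}. By Proposition~\ref{prop:norm}~\ref{it:bidual}, the bidual norm is strictly convex and its unit ball is $\{z\in\ell_\infty\colon\varphi(z)\le1\}$.

Let $W$ be a nonempty relatively weakly open subset of this ball. Fix $z\in W$ with $\varphi(z)<1$ and $\gamma\in(0,1)$. Note that on the unit ball of $(\ell_\infty,\|\cdot\|_\infty)$ the functions $\varphi_s(w)-p_s(w)$, $s\ge1$, are Lipschitz functions of $Kw$ with a common constant. Hence we can choose a finitely supported rational $x$, with $|x(n)|\le|z(n)|$ for all $n$, for which $Kx$ is so close to $Kz$ that
\[
\varphi(x)<1\qquad\text{and}\qquad\Phi\bigl((Kz,0),(Kx,0)\bigr)<\gamma/2 .
\]
Then $m_t=x$ for infinitely many $t$. For these $t$, let $z_t^\pm$ be obtained from $z$ by replacing its $t$-th coordinate with $\pm(1-\gamma)/2$. As $t\to\infty$, we have $z_t^\pm\to z$ weakly in $\ell_\infty$ and $Kz_t^\pm\to Kz$ in norm. Consequently
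\begin{align*}
\varphi_0(z_t^\pm)&\le\max\{\|z\|_\infty,1/2\}+\|Kz\|^2+o(1),\\
\varphi_s(z_t^\pm)&\le\varphi(z)+o(1)\qquad\text{uniformly in }s\ge1,\ s\neq t,\\
\varphi_t(z_t^\pm)&\le1-\gamma+\gamma/2+o(1).
\end{align*}
Thus $z_t^\pm\in W$ for large $t$, and
\[
\tn z_t^+-z_t^-\tn\ge p_t(z_t^+-z_t^-)=2(1-\gamma).
\]
So $\ell_\infty$ has the D2P. If $z\in c_0$, then $z_t^\pm\in c_0$, and the same argument shows that $c_0$ has the D2P.
\end{proof}

In a general space there may be no weakly null sequences to move along, and we replace them by finite sets. A \emph{$k$-neighbourhood} is a set of the form
\[
\{a\in X\colon|f_i(a)|<1/k\text{ for }i=1,\dots,k\},\qquad f_1,\dots,f_k\in B_{X^*}.
\]

\begin{lemma}\label{lem:moves}
Let $X$ fail the CPCP. Then there are an equivalent norm $\|\cdot\|$ on $X$ and $\rho>0$ with the following property. Let $K\colon X\to\ell_2$ be compact with $\|K\|\le1/4$, and put
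\[
O:=\{x\in X\colon\|x\|+\|Kx\|^2<1\}.
\]
For every $x\in O$, every finite-dimensional subspace $E$, every weak neighbourhood $V$ of zero, and every $k\in\N$, there is a finite set $A\subset V$ which meets every $k$-neighbourhood and satisfies
\[
x+a\in O\quad\text{and}\quad\dist(a,E)=\rho\qquad\text{for all }a\in A.
\]
\end{lemma}

\begin{proof}
Let $C$ be a nonempty closed bounded convex set whose nonempty relatively weakly open subsets have diameters bounded away from zero. If $D$ is the open unit ball of $X$, then $C-C+D$ is the open unit ball of an equivalent norm $\|\cdot\|$. By moving the first summand inside $C$, we find $\rho>0$ such that, whenever $\|x\|<1$, zero lies in the weak closure of
\[
\{a\in X\colon\|x+a\|<1,\ \|a\|>6\rho\}.
\]

Let $x\in O$ and choose $r>1/2$ with $\|x\|<r<1-\|Kx\|^2$. By homogeneity there is a weakly null net $(a_\alpha)$ with $\|x+a_\alpha\|<r$ and $\|a_\alpha\|>3\rho$. The net is bounded, so $Ka_\alpha\to0$, and eventually $x+a_\alpha\in O$.

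Eventually also $\dist(a_\alpha,E)\ge\rho$. Otherwise, along a subnet, $\|a_\alpha-e_\alpha\|<\rho$ for some $e_\alpha\in E$ converging to $e\in E$. Then $\|e\|\le\rho$ by the weak lower semicontinuity of the norm, and so $\limsup\|a_\alpha\|\le2\rho$, which is false.

Since $O$ is convex, we may multiply each $a_\alpha$ by a number in $(0,1]$ to get $\dist(a_\alpha,E)=\rho$. Thus zero lies in the weak closure of
\[
A_\infty:=\{a\in V\colon x+a\in O,\ \dist(a,E)=\rho\}.
\]
We finish with the compactness argument familiar from Kaplansky's theorem on weak closures. The sets
\[
\{(f_1,\dots,f_k)\in(B_{X^*})^k\colon\max_i|f_i(a)|<1/k\},\qquad a\in A_\infty,
\]
form a weak$^*$ open cover of $(B_{X^*})^k$. A finite subcover yields $A$.
\end{proof}

\begin{lemma}\label{lem:seminorm}
In the setting of Lemma~\ref{lem:moves}, let $m\in O$ and $k\ge3$, and let $E$ and $V$ be as there. Then there are finite sets $A,A'\subset V$, each meeting every $k$-neighbourhood, and an elementary seminorm $p\le(2/\rho)\|\cdot\|$ vanishing on $E$, such that
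\begin{enumerate}
\item $m+a\in O$ and $p(a)\le1-1/k$ for all $a\in A\cup A'$;
\item $p(a-a')\ge2-5/k$ for all $a\in A$ and $a'\in A'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $A$ from Lemma~\ref{lem:moves}, applied at $m$. For $a\in A$ choose $h_a\in X^*$ vanishing on $E$ with $\|h_a\|=1/\rho$ and $h_a(a)=1$, and put $p_A:=\max_{a\in A}|h_a|$. Since $p_A\le\dist(\cdot,E)/\rho$, we have $p_A=1$ on $A$.

Repeat this with $E+\linspan A$ in place of $E$ and $V\cap\{p_A<1/k\}$ in place of $V$, obtaining $A'$ and $p_{A'}$. For $a\in A$ and $a'\in A'$ the seminorm $p_A+p_{A'}$ equals $1$ at $a$, is at most $1+1/k$ at $a'$, and is at least $2-1/k$ at $a-a'$. Hence $p:=(1-2/k)(p_A+p_{A'})$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (ii)$\Rightarrow$(i) and (iii)$\Rightarrow$(iv) are clear.

(iv)$\Rightarrow$(i). Equip $X$ with the norm from (iv), and let $W$ be a nonempty relatively weakly open subset of $B_X$. The space is infinite-dimensional, so $W$ contains a point $x\in S_X$. This is an extreme point of $B_{X^{**}}$. By Choquet's lemma, the weak$^*$ slices containing $x$ form a base of its weak$^*$ neighbourhoods in $B_{X^{**}}$. Hence $W$ contains a slice of $B_X$, and so it has diameter at least one.

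(i)$\Rightarrow$(ii), and (i)$\Rightarrow$(iii) when $X^*$ is separable. Equip $X$ with the norm from Lemma~\ref{lem:moves}. Choose a sequence $(f_n)$ in $B_{X^*}$ which separates the points of $X$, and which is norm dense in $B_{X^*}$ if $X^*$ is separable. The operator $Kx:=(2^{-n-2}f_n(x))_n$ is compact and injective, and $\|K\|\le1/4$. In the second case $K^{**}$ is injective too. Let $(x_k)_{k\ge3}$ be a dense sequence in $O=\{\varphi_0<1\}$ which contains zero and repeats each of its terms infinitely often. Put $E_k:=\linspan\{x_3,\dots,x_k\}$.

We construct the data $(p_t,g_t,m_t,\varepsilon_t)$, and with them the functions $\varphi_t$ from \eqref{eq:phi}, in stages $k=3,4,\dots$. At each stage finitely many indices $t$ are added and finitely many points are \emph{marked}. We maintain the following condition:
\begin{equation}\label{eq:marked}
\varphi_t(w)<1\text{ for every marked $w$ and every $t\ge0$ defined so far.}
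\end{equation}

If $\varphi_t(x_k)\ge1$ for some $t$ already defined, stage $k$ is skipped. Otherwise, recall that $\varphi_t$ is weakly continuous on $O$ for $t\ge1$. So Lemma~\ref{lem:moves} gives a finite set $B_k$, meeting every $k$-neighbourhood, such that $\dist(b,E_k)=\rho$ and $\varphi_t(x_k+b)<1$ for all $b\in B_k$ and all $t\ge0$ defined so far. Mark the points of $x_k+B_k$.

We now treat the elements $b\in B_k$ one after another, using for each the next free index $t$. Put $m_t:=x_k+b$ and $\varepsilon_t:=1/k$. Choose $g_t$ vanishing on $E_k$ with $\|g_t\|=1/4$ and $g_t(b)=\rho/4$. The point $m_t$ is marked and $\Phi(L_tm_t,L_tm_t)=0$. Hence there is a weak neighbourhood $V$ of zero such that, whenever $a\in V$ and $m_t+a\in O$,
\[
\varphi_s(m_t+a)<1\ \text{ for all }s<t\qquad\text{and}\qquad\Phi\bigl(L_t(m_t+a),L_tm_t\bigr)<\frac1{2k}.
\]
Apply Lemma~\ref{lem:seminorm} to $m_t$, $k$, $V$, and the span of $E_k$ and all points marked so far. Denote the result by $A_t$, $A_t'$, and $p_t$, and mark the points of $m_t+(A_t\cup A_t')$.

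Condition \eqref{eq:marked} is preserved. Indeed, $p_t$ vanishes at the points marked earlier, so $\varphi_t\le1/4$ there by \eqref{eq:inactive}. For $a\in A_t\cup A_t'$ the earlier constraints hold by the choice of $V$, and
\[
\varphi_t(m_t+a)\le1-\frac1k+\frac1{2k}+\frac1{16k}<1 .
\]

A stage with $x_k=0$ is never skipped, so every $t\in\N$ is eventually used. The seminorms $p_t$ and the functionals $g_t$ are uniformly bounded, and those from stage $k$ vanish on $E_k$. Hence they tend to zero pointwise on $X$, and Proposition~\ref{prop:norm} applies. By \eqref{eq:marked} all marked points, in particular all $m_t$, belong to $U$. Also $g_t(m_t)=\rho/4$ for every $t$. Therefore $\tn\cdot\tn$ is URED, and its bidual norm is strictly convex if $X^*$ is separable.

It remains to check the D2P. A nonempty relatively weakly open subset $W$ of $U$ contains a nonempty norm-open part of the interior of $U$. So it contains a term $x$ of $(x_k)$ with $\varphi(x)<1$. Choose $h_1,\dots,h_j\in B_{X^*}$ and $\gamma>0$ such that
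\[
\{y\in U\colon\max_i|h_i(y-x)|<\gamma\}\subset W.
\]
Let $k\ge j$ satisfy $x_k=x$ and $2/k<\gamma$. Stage $k$ is not skipped. The set $N:=\{a\colon\max_i|h_i(a)|<1/k\}$ is a $k$-neighbourhood. Pick $b\in B_k\cap N$, let $t$ be the index used for $b$, and pick $a\in A_t\cap N$ and $a'\in A_t'\cap N$. The marked points $y:=x+b+a$ and $y':=x+b+a'$ belong to $W$, and
\[
\tn y-y'\tn\ge p_t(a-a')\ge2-5/k .
\]
Since $k$ can be taken arbitrarily large, $W$ has diameter two.
\end{proof}

\section{Remarks and open questions}\label{section:remarks}\label{sec:remarks}

\begin{remark}
Let us comment on the sharpness of Theorem~\ref{thm:main}.
\begin{enumerate}
\item In (iii) the D2P cannot be replaced by the SD2P, by Proposition~\ref{prop:ALNT}. The bidual cannot be replaced by the third dual, by Corollary~\ref{cor:third}.
\item The space $B_\infty$ has separable dual and the $r$-big slice property \cite{HLLNR}, but it has the CPCP \cite{GMS}. Hence none of its equivalent norms with the $r$-big slice property has a strictly convex bidual.
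\item URED cannot be strengthened to weak uniform rotundity. Indeed, suppose that $y_n,y_n'\in S(B_X,f,1/2)$ and $\|y_n-y_n'\|\to2$. Weak uniform rotundity, applied to $y_n$ and $-y_n'$, would give $y_n+y_n'\to0$ weakly, whereas $f(y_n+y_n')>1$.
\end{enumerate}
\end{remark}

Unlike strict convexity of the bidual, uniform rotundity in every direction is compatible with the SD2P, and even with the Daugavet property. Recall that $X$ has the latter if and only if $\sup_{y\in S}\|x+y\|=2$ for every $x\in S_X$ and every slice $S$ of $B_X$ \cite{KSSW}. Strictly convex spaces with this property are due to \cite{DKP}; we do not know whether the norm constructed there is URED. The norm below is reminiscent of the weighted norms on $C[0,1]$ in \cite{AHNTT}.

\begin{theorem}\label{thm:daugavet}
The space $C[0,1]$ has an equivalent URED norm with the Daugavet property.
\end{theorem}

\begin{proof}
By Miljutin's theorem it suffices to renorm $C(\Omega)$, where $\Omega:=\prod_{k\ge1}\{1,\dots,k\}$. Let $\mu_k$ be the uniform probability on $\{1,\dots,k\}$. For $\sigma\in\Omega$ and $z\in C(\Omega)$ put
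\[
\nu_\sigma:=\bigotimes_{k\ge1}\bigl((1-2^{-k})\delta_{\sigma_k}+2^{-k}\mu_k\bigr),\qquad
\tn z\tn:=\sup_{\sigma\in\Omega}\Bigl(\int z^2\,d\nu_\sigma\Bigr)^{1/2}.
\]
Since $\nu_\sigma(\{\sigma\})\ge\prod_k(1-2^{-k})>0$, this is an equivalent norm.

If $v\neq0$, then $|v|\ge\beta>0$ on a set determined by fixing the first $j$ coordinates. Every $\nu_\sigma$ gives this set a measure of at least $\gamma:=\prod_{k\le j}2^{-k}/k$. By the parallelogram law, $\tn z\pm v\tn\le1$ implies $\tn z\tn^2\le1-\gamma\beta^2$. So the norm is URED.

Let $\tn x\tn=1$, let $S$ be a slice of the new unit ball, and let $w\in S$. By density we may assume that $x$ and $w$ depend only on the first $j$ coordinates. For $k>j$ and $l\le k$ define
\[
y_l(\omega):=\begin{cases}x(\omega),&\text{if }\omega_k=l,\\ w(\omega),&\text{if }\omega_k\neq l.\end{cases}
\]
By independence, $\int y_l^2\,d\nu_\sigma$ is a convex combination of $\int x^2\,d\nu_\sigma$ and $\int w^2\,d\nu_\sigma$. Hence $\tn y_l\tn\le1$. The average of $y_1,\dots,y_k$ is $w+(x-w)/k$, which belongs to $S$ for large $k$. Then $y_l\in S$ for some $l$. The integral $\int x^2\,d\nu_\sigma$ depends only on $\sigma_1,\dots,\sigma_j$, so we can choose $\sigma$ with $\int x^2\,d\nu_\sigma=1$ and $\sigma_k=l$. It follows that
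\[
\tn x+y_l\tn^2\ge\int_{\{\omega_k=l\}}4x^2\,d\nu_\sigma\ge4(1-2^{-k}).
\]
Letting $k\to\infty$ completes the proof.
\end{proof}

The separability of $X^*$ enters Theorem~\ref{thm:main} mainly through the injectivity of $K^{**}$, and we have not been able to do without it. We also do not know whether the two kinds of rotundity in (iii) can be merged, or whether Theorem~\ref{thm:daugavet} has an analogue for the rotundity considered in \cite{AHNTT}.

\begin{ques}
\leavevmode
\begin{enumerate}
\item Suppose that $X$ fails the CPCP and has an equivalent norm with strictly convex bidual. Does it have one which, in addition, has the D2P?
\item Is there a Banach space with the D2P whose bidual is URED?
\item Is there a midpoint locally uniformly rotund Banach space with the Daugavet property?
\end{enumerate}
\end{ques}

\end{document}
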